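\documentclass[11pt]{amsart}
\usepackage[margin=3.17cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
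\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Spin lattices and Mazur's question in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every integer $n$, we construct arbitrarily many pairwise non-isogenous principally polarised abelian varieties over $\Q$ with symplectically isomorphic $n$-torsion. They have no extra endomorphisms, and for odd $n$ their mod $n$ representation is surjective. The construction rests on a congruence between the two basic spin lattices of a double cover of a symmetric group. It follows that no bound in the Frey--Mazur conjecture for abelian varieties can be independent of the dimension, either over $\Q$ or over $\C(T)$.
\end{abstract}

\maketitle

\section{Introduction}

Call two principally polarised abelian varieties $A$ and $B$ over a field of characteristic $0$ \emph{$n$-congruent} if there is an isomorphism of Galois modules $A[n]\cong B[n]$ that preserves the Weil pairing. Mazur \cite[p.133]{Maz78} asked whether non-isogenous elliptic curves over $\Q$ can be $n$-congruent for some $n\geqslant 7$. Our first result answers this question for every $n$ when the dimension is left free.

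\begin{theorem}[=\ref{mainQ}]
\label{introQ}
Let $n\geqslant 1$ and $r\geqslant 2$, and let $n'$ be the odd part of $n$. There are principally polarised abelian varieties $A_1,\ldots,A_r$ over $\Q$, of the same dimension $g\geqslant 1$, such that
\begin{enumerate}
\item $A_1,\ldots,A_r$ are $n$-congruent to one another;
\item no two of them are isogenous over $\overline{\Q}$, and $\End_{\overline{\Q}}A_i=\Z$;
\item $\Gal(\Q(A_i[n'])/\Q)\cong\GSp_{2g}(\Z/n'\Z)$, and $A_i[2]$ is absolutely irreducible.
\end{enumerate}
There are infinitely many such $r$-tuples in this dimension $g$, with no $\overline{\Q}$-isogeny between members of different tuples.
\end{theorem}

For elliptic curves, the first example with $n=7$ is due to Kraus--Oesterl\'e \cite{KO92}. Infinitely many are now known for each prime up to $13$, and Fisher has found one for $17$; see \cite{Fis21} for this and for the history. The Frey--Mazur conjecture predicts that there are none for large primes. In higher dimension, a congruence between newforms generally identifies only a piece $A[\mathfrak p]$ of the $p$-torsion, and the non-isomorphic abelian varieties with isomorphic Tate modules constructed by Bell \cite{Bel25} are isogenous. We do not know of an earlier example, in any dimension, of geometrically non-isogenous abelian varieties over $\Q$ with isomorphic $p$-torsion for a prime $p>17$.

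Our varieties are Prym varieties. Given an \'etale Galois cover of curves with group $\Gamma$, we attach an abelian variety to a suitable $\Z[\Gamma]$-lattice $L$, in such a way that its $n$-torsion depends only on $L/nL$. The problem is then to find distinct irreducible representations of a finite group that agree modulo $n$, and a cover over $\Q$ for which the resulting varieties are as generic as possible. The following example shows where the representations come from.

\begin{example}
The ring $\Z[z]/(z^2-k^2)$ acts on $\Z$ in two ways, through $z=k$ and $z=-k$, and the two modules agree modulo $2k$. For $k=1$ this is the group ring of $\Z/2\Z$, and we recover the fact that an abelian variety is $2$-congruent to its quadratic twists. For $k>1$ the ring is not spanned by a finite group. However, the Clifford algebra of a root lattice of type $A$ is spanned by a double cover of a symmetric group. If $k$ is even and the lattice has rank $2k^2-1$, then this algebra is, locally at every prime, a full matrix algebra over $\Z[z]/(z^2-k^2)$.
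\end{example}

Our second result concerns the geometric form of the Frey--Mazur conjecture. Bakker--Tsimerman \cite{BT16} proved that a non-isotrivial elliptic curve over the function field of a complex curve is determined up to isogeny by its $p$-torsion, once $p$ is large in terms of the gonality. See \cite{BT13} for abelian surfaces with quaternionic multiplication, and \cite{Saj26} for semistable elliptic curves in arbitrary characteristic. No statement of this kind holds uniformly in the dimension, even over the projective line and with full monodromy.

\begin{theorem}[=\ref{mainT}]
\label{introT}
For all $n\geqslant 1$ and $r\geqslant 2$ there are $r$ non-isotrivial, $n$-congruent, principally polarised abelian varieties over $\C(T)$, of the same dimension $g$, that are geometrically simple and pairwise geometrically non-isogenous. For every odd $e$, each has mod $e$ monodromy group $\Sp_{2g}(\Z/e\Z)$.
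\end{theorem}

In both theorems $g$ grows very quickly with $n$, and we make no attempt to minimise it. They are consistent with the Frey--Mazur conjecture in each fixed dimension.

\medskip
\noindent\textbf{Layout.}
In \S2 we construct the Prym varieties and reduce the congruence to one between lattices, which we prove in \S3. In \S4 we let the curve vary on a surface and determine the monodromy from its singular degenerations. We deduce Theorem \ref{introQ} in \S5 and Theorem \ref{introT} in \S6.

\begin{remark}
Several ingredients are classical. The basic spin representations are due to Schur \cite{Sch11}. Their reductions modulo $p$, including the fact that two associate representations can have the same reduction, were determined by Wales \cite{Wal79}, and the unimodular lattices in them were studied by Gow \cite{Gow89}. We need a congruence modulo an arbitrary integer. Our proof of it is an odd rank, integral version of the argument that a quadratic form with simple degeneration has an Azumaya even Clifford algebra; see \cite[Proposition 1.13]{APS}. For the tensor product of an abelian variety with a lattice, see \cite{MRS07}. Finding vanishing cycles in the Milnor fibre of a chosen singularity is a device used by Beauville \cite{Bea86}. The monodromy of Prym varieties over the whole moduli space of curves is studied in \cite{LLS}; here we need a rational base, and the monodromy modulo each prime.
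\end{remark}

\begin{notation}
We use the following notation.

\smallskip
\noindent
\begin{tabular}{@{\qquad}ll}
$G_F$ & absolute Galois group of a field $F$\\
$\Gamma$ & a finite group\\
$L$, $b$ & a good $\Gamma$-lattice and its bilinear form, see Definition \ref{good}\\
$M/e$ & $M/eM$, for an abelian group $M$ and an integer $e\geqslant 1$\\
$\cA_L$ & the Prym variety attached to $L$, see Construction \ref{prym}\\
$k,m,R,S$ & see Construction \ref{cliff}\\
$Y,U,\Pi,H_L$ & see Construction \ref{family}
\end{tabular}
\end{notation}

\section{Reduction to a congruence of lattices}

\begin{definition}
\label{good}
A \emph{good $\Gamma$-lattice} is a nonzero $\Z[\Gamma]$-module $L$, free of finite rank over $\Z$, with a positive definite, unimodular, $\Gamma$-invariant symmetric form $b$, such that
\begin{enumerate}
\item the map $\Z[\Gamma]\to\End_\Z(L)$ is surjective;
\item $H^j(\Gamma,L/p)=0$ for $j=0,1,2$ and every prime $p$.
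\end{enumerate}
\end{definition}

By d\'evissage, (ii) gives $H^j(\Gamma,L/e)=0$ for $j\leqslant 2$ and all $e\geqslant 1$. It also gives $H^j(\Gamma,L)=0$ for $j\leqslant 2$, since this group is finitely generated and divisible by every prime.

\begin{construction}
\label{prym}
Let $U$ be a smooth variety over $\Q$. Let $\widetilde\cC\to\cC$ be an \'etale Galois cover, with group $\Gamma$, of smooth projective curves over $U$, both with geometrically connected fibres. Write $J=\Pic^0(\widetilde\cC/U)$. For a good $\Gamma$-lattice $L$, the group $\Gamma$ acts diagonally on the abelian scheme $J\otimes_\Z L\cong J^{\rk L}$, and we set
$$
  \cA_L=(J\otimes_\Z L)^\Gamma.
$$
\end{construction}

\begin{proposition}
\label{reduction}
Let $h$ be the genus of the fibres of $\cC$.
\begin{enumerate}
\item $\cA_L$ is a principally polarised abelian scheme over $U$, of relative dimension $(h-1)\rk L$.
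\item Let $L'$ be another good $\Gamma$-lattice. A $\Gamma$-equivariant isometry $L/n\cong L'/n$ induces an isomorphism $\cA_L[n]\cong\cA_{L'}[n]$ over $U$ that preserves the Weil pairing.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As the fixed locus of a finite group in characteristic $0$, the group scheme $\cA_L$ is smooth and proper over $U$. Let $\widetilde C\to C$ and $A$ be the fibres at a complex point of $U$. View $L$ as a local system on $C$ and put $H=H^1(C,L)$.

For every prime $p$ we have $H^0(C,L/p)=(L/p)^\Gamma=0$, and hence $H^2(C,L/p)=0$ by Poincar\'e duality, as $L$ is self-dual. So $H$ is free of rank $(2h-2)\rk L$, and $H/e=H^1(C,L/e)$ for all $e$. The cup product and $b$ define an alternating form $E$ on $H$. It is perfect modulo every prime, and so unimodular.

For $M=L$ or $M=L/e$, the outer terms of the exact sequence
$$
  H^1(\Gamma,M)\to H^1(C,M)\to H^1(\widetilde C,M)^\Gamma\to H^2(\Gamma,M)
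$$
vanish. Therefore the identity component $A^0$ is the complex torus with lattice $H^1(\widetilde C,L)^\Gamma=H$, while
\begin{equation}
\label{torsion}
  A[e]=H^1(\widetilde C,L/e)^\Gamma=H^1(C,L/e)=H/e.
\end{equation}
Thus $A[e]=A^0[e]$ for all $e$. Every component of $A$ contains a torsion point, because $A^0$ is divisible. Hence $A$ is connected, and $\cA_L$ is an abelian scheme.

The canonical polarisation of $J$ and the positive definite form $b$ give a polarisation of $J\otimes L$, whose Riemann form is the cup product on $H^1(\widetilde C,L)$. Pullback from $C$ to $\widetilde C$ multiplies cup products by $|\Gamma|$, so the restriction $\lambda$ of this polarisation to $\cA_L$ has Riemann form $|\Gamma|E$. It follows that $\ker\lambda$ is the $|\Gamma|$-torsion of $\cA_L$. So $\lambda=|\Gamma|\lambda_0$ for a principal polarisation $\lambda_0$ over $U$, with Riemann form $E$.

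(ii) We have $\cA_L[n]=(J[n]\otimes L/n)^\Gamma$, which is functorial in $L/n$. On a complex fibre, \eqref{torsion} identifies the Weil pairing with the cup product on $H^1(C,L/n)$, and this is preserved by an isometry.
\end{proof}

To obtain covers over $\Q$ we use the Godeaux--Serre construction \cite{Ser58}. We recall the proof, to make clear that it needs no extension of the ground field.

\begin{lemma}
\label{godeaux}
For every finite group $\Gamma\neq 1$ there is an \'etale Galois cover $\widetilde Y\to Y$ of smooth projective surfaces over $\Q$, with group $\Gamma$, such that $\widetilde Y(\C)$ is connected and simply connected.
\end{lemma}

\begin{proof}
Let $V=\Q[\Gamma]^3$. An eigenspace of an element $\gamma\neq1$ has dimension at most $\frac12\dim V$, so the locus $Z\subset\pp(V)$ where $\Gamma$ does not act freely has codimension at least $3$. Embed $\pp(V)/\Gamma$ in a projective space by the invariant forms of a suitable degree. By Bertini's theorem, a general two-dimensional linear section $Y$, defined over $\Q$, avoids the image of $Z$ and is smooth. Its preimage $\widetilde Y\subset\pp(V)$ is \'etale over $Y$, so it is a smooth complete intersection surface. By the Lefschetz hyperplane theorem it is connected and simply connected.
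\end{proof}

\section{Spin lattices}

\begin{construction}
\label{cliff}
Let $k\geqslant 2$ be even, and put $m=2k^2$ and $d=2^{m/2-1}$. Let
$$
  \Lambda=\{x\in\Z^m : x_1+\cdots+x_m=0\},\qquad q(x)=-\tfrac12\,x\cdot x,
$$
where $x\cdot y$ is the standard inner product. Let $R$ be the Clifford algebra of $(\Lambda,q)$ over $\Z$, so that $x^2=q(x)$ and $xy+yx=-x\cdot y$ for $x,y\in\Lambda$. The simple roots $\alpha_1,\ldots,\alpha_{m-1}$ of $\Lambda$ satisfy
$$
  \alpha_i^2=-1,\qquad(\alpha_i\alpha_{i+1})^3=-1,\qquad
  \alpha_i\alpha_j=-\alpha_j\alpha_i\quad(|i-j|>1)
$$
in $R$. Let $S\subset R^\times$ be the group that they generate. Modulo $\pm1$ these are the Coxeter relations of the symmetric group on $m$ letters, so $S$ is finite. The $\alpha_i$ generate $R$ as a ring, so $\Z[S]\to R$ is surjective.
\end{construction}

We use the structure theory of Clifford algebras from \cite[Chapter IV]{Knu91}. As $\Lambda$ has odd rank, the even part $B$ of $R\otimes\Q$ is a central simple algebra of degree $d$. The product $z_0=f_1\cdots f_{m-1}$ of the vectors in an orthogonal basis of $\Lambda\otimes\Q$ spans the odd part of the centre, and $R\otimes\Q=B\otimes\Q[z_0]$. Since $8\mid m$ and $\Lambda$ has determinant $m$,
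$$
  z_0^2=(-1)^{(m-1)(m-2)/2}\prod_i q(f_i)=2^{1-m}\prod_i(f_i\cdot f_i)
  \in 2^{1-m}m\,\Q^{\times2}=\Q^{\times2}.
$$
We may therefore rescale $z_0$ to an element $z$ with $z^2=k^2$. Then $R\otimes\Q\cong B\times B$, with $z$ corresponding to $(k,-k)$.

\begin{lemma}
\label{local}
For every prime $p$, the ring $R_p=R\otimes\Z_p$ has a subalgebra $D_p\cong M_d(\Z_p)$ such that $R_p=D_p\oplus D_pz$.
\end{lemma}

\begin{proof}
We first write $\Lambda\otimes\Z_p=\Lambda'\perp\Z_pw$, with the inner product on $\Lambda'$ unimodular and $q(w)\in k^2\Z_p^\times$. If $p\nmid m$, then $p$ is odd and $\Lambda\otimes\Z_p$ has an orthogonal basis of vectors of unit norm; take $w$ to be one of them. If $p\mid m$, let $\Lambda'$ be spanned by $\alpha_1,\ldots,\alpha_{m-2}$. Its determinant $m-1$ is a unit, so it splits off. Its complement is spanned by $w=(1,\ldots,1,1-m)$, and $q(w)=-(m-1)k^2$.

Let $D_p$ be the Clifford algebra of $\Lambda'$, so that $R_p=D_p\oplus D_pw$. The Clifford algebra of a nonsingular quadratic module of even rank is Azumaya \cite[Chapter IV, \S2]{Knu91}, and $\Z_p$ has trivial Brauer group. Hence $D_p\cong M_d(\Z_p)$.

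For every $p$, including $p=2$, the lattice $\Lambda'$ is an orthogonal sum of unimodular planes. Choose a basis $x_j,y_j$ of each, and put $\omega_j=x_jy_j-y_jx_j$. This element anticommutes with $x_j$ and $y_j$, commutes with the vectors orthogonal to them, and satisfies
$$
  \omega_j^2=(x_j\cdot y_j)^2-(x_j\cdot x_j)(y_j\cdot y_j)\in\Z_p^\times.
$$
So $\omega=\prod_j\omega_j$ is an even unit of $D_p$ that anticommutes with $\Lambda'$ and commutes with $w$. It follows that $\omega w$ is odd and central, and hence lies in $\Q_pz$. As $(\omega w)^2=\omega^2q(w)\in k^2\Z_p^\times$, it lies in $\Z_p^\times z$. Therefore $D_pw=D_p\omega w=D_pz$.
\end{proof}

\begin{theorem}
\label{spin}
There are $\Z[S]$-modules $L^+$ and $L^-$, free of rank $d$ over $\Z$, such that
\begin{enumerate}
\item the maps $\Z[S]\to\End_\Z(L^\pm)$ are surjective;
\item $L^\pm$ has a positive definite, unimodular, $S$-invariant symmetric form $b^\pm$;
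\item there are an $S$-isomorphism $\phi\colon L^+/2k\to L^-/2k$ and a unit $c\in(\Z/2k)^\times$ with $b^-(\phi x,\phi y)=c\,b^+(x,y)$ for all $x,y$;
\item $L^+/\ell\not\cong L^-/\ell$ for every prime $\ell\nmid 2k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Either projection $R\otimes\Q_p\to B\otimes\Q_p$ is injective on the simple algebra $D_p\otimes\Q_p$, and so maps it onto $B\otimes\Q_p$ by a dimension count. Thus $B$ splits at every finite prime. Its local invariants sum to zero, so it splits at infinity too, and $B\cong M_d(\Q)$. The two projections now give two actions of $R$ on $\Q^d$, with $z$ acting as $\pm k$. Let $L^\pm$ be an $S$-stable lattice in each.

(i) The $D_p$-module $L^\pm\otimes\Z_p$ is free of rank $d$ over $\Z_p$, so by Morita equivalence it is the standard module of $M_d(\Z_p)$. Hence the map is surjective after tensoring with each $\Z_p$.

(ii) Average a positive definite rational form over $S$, and scale it to be integral and primitive. Its radical modulo $p$ is a proper submodule of $L^\pm/p$, and so is zero by (i).

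(iii) By the proof of (i), there is a $D_p$-isomorphism $L^+\otimes\Z_p\to L^-\otimes\Z_p$. Modulo $2k$ it also commutes with $z$, so by Lemma \ref{local} it commutes with all of $R_p$. The Chinese remainder theorem gives $\phi$. The forms $b^+$ and $\phi^*b^-$ on $L^+/2k$ are perfect and invariant, so they differ by an $S$-automorphism, which is a scalar by (i).

(iv) The element $z\in R_\ell$ acts by the scalars $k$ and $-k$, which differ modulo $\ell$.
\end{proof}

Taking tensor products removes the constant $c$ and the cohomology in low degrees, and also produces as many lattices as we need.

\begin{corollary}
\label{lattices}
For all $n\geqslant1$ and $r\geqslant 2$ there are a finite non-abelian group $\Gamma$ and good $\Gamma$-lattices $L_1,\ldots,L_r$ of the same rank such that
\begin{enumerate}
\item the $L_i/n$ are $\Gamma$-equivariantly isometric;
\item for every prime $\ell\nmid 2n$, the $\Gamma$-modules $L_i/\ell$ are pairwise non-isomorphic.
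\end{enumerate}
\end{corollary}

\begin{proof}
Take $k=2n$, choose $t\geqslant 3$ with $2^{t-1}\geqslant r$, and let $\Gamma=S^t$. For $\varepsilon\in\{\pm\}^t$ put $L^\varepsilon=L^{\varepsilon_1}\otimes\cdots\otimes L^{\varepsilon_t}$, with the product form. The map $\Z[\Gamma]\to\End_\Z(L^\varepsilon)$ is surjective by Theorem \ref{spin}(i). Each $L^\pm/p$ is irreducible of dimension $d>1$, so $H^0(S,L^\pm/p)=0$. The K\"unneth formula then gives $H^j(\Gamma,L^\varepsilon/p)=0$ for $j<t$. So $L^\varepsilon$ is good.

Let the $L_i$ be $r$ of the $2^{t-1}$ lattices $L^\varepsilon$ for which $\varepsilon$ has an even number of minus signs. If this number is $2j$, then applying $\phi$ in the corresponding factors and multiplying by $c^{-j}$ gives an isometry $L^{(+,\ldots,+)}/2k\to L^\varepsilon/2k$. This proves (i). For (ii), restrict to a factor $S$ of $\Gamma$ at which the two sign vectors differ, and use Theorem \ref{spin}(iv).
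\end{proof}

\section{Monodromy}

\begin{construction}
\label{family}
Let $\widetilde Y\to Y$ be as in Lemma \ref{godeaux}, and fix a very ample line bundle $\cO_Y(1)$ over $\Q$. Let $P=|\cO_Y(6)|$, a projective space over $\Q$, and let $U\subset P$ be the open set of smooth curves. Let $\cC\subset Y\times U$ be the universal curve and $\widetilde\cC\subset\widetilde Y\times U$ its preimage. The fibres of $\widetilde\cC$ are ample divisors on $\widetilde Y$, so they are geometrically connected and Construction \ref{prym} applies.

Fix a complex fibre $\widetilde C\to C$, and let $\Pi$ be the fundamental group of $U(\C)$ based at that point. For a good $\Gamma$-lattice $L$, put $H_L=H_1(C,L)$, with its intersection form $\langle\,,\rangle$. By Poincar\'e duality and the proof of Proposition \ref{reduction}, the action of $\Pi$ on $H_L$ is the monodromy representation of $\cA_L$, and $H_L/e=H_1(C,L/e)$.
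\end{construction}

We work over $\C$ for the rest of this section. For distinct points $y,y'\in Y$, the sections of $\cO_Y(6)$ surject onto
\begin{equation}
\label{jets}
  \cO_y/\fm_y^{i}\oplus\cO_{y'}/\fm_{y'}^{j}\qquad\text{whenever } i+j\leqslant 7,
\end{equation}
since this holds for sextic forms on projective space.

Let $s=1$ or $2$. Consider a path in $P$ that starts at $C$ and stays in $U$ until it ends at a curve $X$ with exactly $s$ singular points, all nodes. Choose points $y_1,\ldots,y_s\in\widetilde Y$, one above each node. Each $y_i$ is a node of the preimage of $X$, so it determines a circle $\delta_i$ on $\widetilde C$ that shrinks to $y_i$ along the path. This circle maps homeomorphically to its image in $C$, and its class in $H_1(\widetilde C,\Z)$ is defined up to sign. We call $\delta_1$ a \emph{vanishing cycle} if $s=1$, and $(\delta_1,\delta_2)$ a \emph{vanishing pair} if $s=2$. Replacing $y_i$ by $\gamma y_i$, for $\gamma\in\Gamma$, replaces $\delta_i$ by $\gamma\delta_i$.

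\begin{lemma}
\label{transitive}
Up to the signs of the cycles, $\Pi$ acts transitively on the classes of vanishing cycles, and on those of vanishing pairs.
\end{lemma}

\begin{proof}
Consider tuples $(X,y_1,\ldots,y_s)$, where the $y_i\in\widetilde Y$ have distinct images in $Y$ and $X\in P$ is singular at these images. By \eqref{jets} they form a projective bundle over a dense open subset of $\widetilde Y^s$, and hence an irreducible variety. So the Zariski open subset $W$ on which these singular points are nodes, and there are no others, is connected.

Take a point $(X,y_1,\ldots,y_s)$ of $W$ and a small ball $\Omega\subset P$ around $X$. The set $\Omega\cap U$ is connected. For a curve in it, the preimage in $\widetilde Y$ meets a small ball around $y_i$ in an annulus. The core of this annulus is the circle that shrinks to $y_i$, and up to sign its class is locally constant on $\Omega\cap U$. The same annuli serve for all nearby points of $W$.

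Given two paths in $P$ with choices of points $y_i$, join the corresponding points of $W$ by a path in $W$, and cover its image in $P$ by a chain of such balls. Travelling out along the first path, through the chain inside $U$, and back along the second path gives the required element of $\Pi$.
\end{proof}

\begin{lemma}
\label{chain}
There is a subsurface $\Sigma\subset\widetilde C$ that maps injectively to $C$, and a basis $\delta_1,\ldots,\delta_4$ of $H_1(\Sigma,\Z)$ consisting of vanishing cycles, such that
\begin{enumerate}
\item $\delta_i$ and $\delta_j$ cross once if $|i-j|=1$, and are disjoint if $|i-j|>1$;
\item $(\delta_1,\delta_3)$ is a vanishing pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be local coordinates at a point of $Y$. By \eqref{jets} and Bertini's theorem, some curve $X\in P$ has $5$-jet $\eta^2-\xi^5$ there and is smooth elsewhere. Its singularity is of type $A_4$. The sections of $\cO_Y(6)$ surject onto the Tjurina algebra $\C[\xi]/(\xi^4)$, so a neighbourhood of $X$ in $P$ maps submersively to the base of the miniversal deformation
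$$
  \eta^2=\xi^5+c_3\xi^3+c_2\xi^2+c_1\xi+c_0.
$$
Moving the base point, we may assume that $C$ is close to $X$. The Milnor fibre in $C$ lies in a small ball in $Y$. Lift this ball to $\widetilde Y$ and let $\Sigma$ be the lifted Milnor fibre.

Now $\Sigma$ is a double cover of a disc, branched at five points. Join these by a chain of four arcs, and let $\delta_i$ be the preimage of the $i$th arc. The $\delta_i$ form a basis of $H_1(\Sigma,\Z)$ and satisfy (i). Shrinking one arc leads to a curve with one node. Shrinking the first and third arcs together leads to a curve with two nodes, which gives (ii).
\end{proof}

Let $L$ be a good $\Gamma$-lattice. The natural map $H_1(\widetilde C,\Z)\otimes L\to H_L$ is $\Pi$-equivariant. For a vanishing cycle $\delta$, it defines a map and its adjoint
$$
  u_\delta\colon L\to H_L,\quad x\mapsto\delta\otimes x,\qquad\qquad
  u_\delta^*\colon H_L\to L,\quad b(u_\delta^*v,x)=\langle v,u_\delta x\rangle.
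$$
For $\gamma\in\Gamma$ and $\sigma\in\Pi$ we have
\begin{equation}
\label{rules}
  u_{\gamma\delta}=u_\delta\gamma^{-1},\qquad u_{\sigma\delta}=\sigma u_\delta,\qquad
  u_{\sigma\delta}^*=u_\delta^*\sigma^{-1},\qquad u_\delta^*u_\delta=0.
\end{equation}
The last identity holds because the image of $\delta$ in $C$ can be pushed off itself.

\begin{lemma}
\label{PL}
\leavevmode
\begin{enumerate}
\item For each vanishing cycle $\delta$ there is an element of $\Pi$ that acts on $H_L$ as $T_\delta=1+u_\delta u_\delta^*$, for every $L$. The $T_\delta$ generate the image of $\Pi$ in $\Sp(H_L)$.
\item For every prime $p$, the images of the $u_\delta$ span $H_L/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the theory of Lefschetz pencils, for which see \cite{Lam81}.

(i) The monodromy around the nodal curve acts on $\widetilde C$ as the product of the Dehn twists in the disjoint circles $\gamma\delta$. A cycle on $C$ with coefficients in $L$ therefore acquires a term $\pm\delta\otimes x$ each time it crosses the image of $\delta$ with coefficient $x$. So the action on $H_L$ is $1\pm u_\delta u_\delta^*=T_\delta^{\pm1}$, with a sign that depends only on conventions. By Zariski's theorem, the loops around the singular members of a Lefschetz pencil generate $\Pi$.

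(ii) Blow up the base points of a Lefschetz pencil through $C$ and remove one other smooth fibre. The resulting surface $Y^\circ$ is homotopy equivalent to $C$ with $2$-cells attached along the images of some vanishing cycles. So $H_1(Y^\circ,L/p)$ is the quotient of $H_L/p$ by the images of the corresponding $u_\delta$. A small loop around the removed fibre can be contracted inside an exceptional curve, so $\pi_1(Y^\circ)=\pi_1(Y)=\Gamma$. Hence $H_1(Y^\circ,L/p)=H_1(\Gamma,L/p)$, which is dual to $H^1(\Gamma,L/p)=0$.
\end{proof}

The $T_\delta$ are far from being transvections, since $T_\delta-1$ has the same rank as $L$. We will produce transvections from the vanishing pair, and then apply the following theorem.

\begin{theorem}[McLaughlin \cite{McL67}]
\label{mcl}
Let $p$ be an odd prime. An irreducible subgroup of $\Sp_{2g}(\F_p)$ that is generated by transvections is equal to $\Sp_{2g}(\F_p)$.
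\end{theorem}

Write $u_i=u_{\delta_i}$ for the cycles of Lemma \ref{chain}. As $\Sigma$ maps injectively to $C$,
\begin{equation}
\label{pairing}
  \langle u_ix,u_jy\rangle=(\delta_i\cdot\delta_j)\,b(x,y).
\end{equation}
The intersection form on $H_1(\Sigma,\Z)$ is unimodular, so $H_1(\Sigma,\Z)\otimes L$ embeds in $H_L$ as an orthogonal direct summand. In particular, each $u_i$ is injective modulo every prime. For $a\in\End_\Z(L)$, with adjoint $a^*$, put
$$
  N(a)=u_1au_3^*+u_3a^*u_1^*\in\End_\Z(H_L).
$$

\begin{lemma}
\label{elements}
Let $p$ be an odd prime.
\begin{enumerate}
\item For each $\kappa\in\Sp(H_1(\Sigma,\F_p))$ there is an element of $\Pi$ that, for every $L$, acts as $\kappa\otimes1$ on $H_1(\Sigma,\F_p)\otimes L$ and trivially on its orthogonal complement in $H_L/p$.
\item For each $a\in\Z[\Gamma]$ there is an element of $\Pi$ that, for every $L$, acts on $H_L/p$ as $1+N(a)$.
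\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{pairing}, $T_{\delta_i}$ has this form, with $\kappa$ the transvection along $\delta_i$. A nonzero subspace of $H_1(\Sigma,\F_p)$ that is stable under these four transvections contains some $\delta_i$, then its neighbours in the chain, and so everything. Now apply Theorem \ref{mcl}.

(ii) By \eqref{pairing}, $u_i^*u_j=0$ for $i,j\in\{1,3\}$. So $(1+N(a))(1+N(a'))=1+N(a+a')$, and the elements $a$ for which the claim holds form an additive subgroup of $\Z[\Gamma]$. It contains $1$, by (i) applied to
$$
  \kappa(v)=v+(v\cdot\delta_3)\delta_1+(v\cdot\delta_1)\delta_3.
$$
Let $\gamma\in\Gamma$. By Lemma \ref{transitive}, some $\sigma\in\Pi$ takes $(\delta_1,\delta_3)$ to $(\pm\gamma^{-1}\delta_1,\pm\delta_3)$. By \eqref{rules}, $\sigma N(1)\sigma^{-1}=N(\pm\gamma)$, with a sign that is independent of $L$. So the subgroup contains every $\gamma$.
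\end{proof}

\begin{theorem}
\label{monodromy}
Let $L$ be a good $\Gamma$-lattice.
\begin{enumerate}
\item For every prime $p$, the $\Pi$-module $H_L/p$ is absolutely irreducible.
\item For every odd $e$, the map $\Pi\to\Sp(H_L/e)$ is surjective.
\item Let $L'$ be a good $\Gamma$-lattice and $\ell$ an odd prime with $L/\ell\not\cong L'/\ell$. Then some element of $\Pi$ acts trivially on $H_L/\ell$ and as a non-trivial unipotent map on $H_{L'}/\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $M\neq0$ be a $\Pi$-stable subspace of $H_L\otimes\overline{\F}_p$. By Lemma \ref{PL}(ii) and the non-degeneracy of the form, $u_\delta^*M\neq0$ for some vanishing cycle $\delta$. By Lemma \ref{transitive} we may take $\delta=\delta_1$. Then $u_1u_1^*M=(T_{\delta_1}-1)M\subset M$, so $u_1^{-1}(M)$ is a nonzero subspace of $L\otimes\overline{\F}_p$. It is $\Gamma$-stable, because $\Pi$ takes $\delta_1$ to each $\gamma\delta_1$ up to sign. By Definition \ref{good}(i) it is everything. So $M$ contains the image of $u_1$, hence that of every $u_\delta$, and Lemma \ref{PL}(ii) finishes the proof.

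(ii) First let $e=p$ be prime, and let $G$ be the image of $\Pi$. By Witt's theorem there is $\kappa\in\Sp(H_1(\Sigma,\F_p))$ with $\kappa\delta_1=\delta_1$ and $\kappa\delta_3=\delta_1+\delta_3$. The corresponding element of $G$ conjugates $N(a)$ to $N(a)+u_1(a+a^*)u_1^*$. So Lemma \ref{elements} and Definition \ref{good}(i) show that
$$
  1+u_1(a+a^*)u_1^*\in G\qquad\text{for all }a\in\End(L/p).
$$
Taking $a=\frac12b(\,\cdot\,,x)x$ for $0\neq x\in L/p$, we find that $G$ contains the transvection $v\mapsto v+\langle v,u_1x\rangle u_1x$. Letting $x$ run over an orthogonal basis of $L/p$, we can write $T_{\delta_1}$ as a product of powers of these transvections. The $T_\delta$ are all conjugate and generate $G$, so $G$ is generated by transvections. By (i) and Theorem \ref{mcl}, $G=\Sp(H_L/p)$.

Next we pass from $p^j$ to $p^{j+1}$. The kernel of $\Sp(H_L/p^{j+1})\to\Sp(H_L/p^j)$ is the Lie algebra $\mathfrak{sp}(H_L/p)$, which is an irreducible $\Sp(H_L/p)$-module as $p$ is odd. The image of $\Pi$ meets it in a submodule that contains $T_{\delta_1}^{p^j}=1+p^ju_1u_1^*\neq1$. So the image contains the whole kernel.

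Finally let $e$ be any odd integer, and let $p^j$ exactly divide $e$. Choose $f\equiv1\bmod p^j$ with $f\equiv0\bmod e/p^j$. The elements $T_\delta^f=1+fu_\delta u_\delta^*$ generate the direct factor $\Sp(H_L/p^j)$ of $\Sp(H_L/e)$, so the image contains every factor.

(iii) The modules $L/\ell$ and $L'/\ell$ are simple and non-isomorphic, so some $a\in\Z[\Gamma]$ acts as $0$ on the first and as $1$ on the second. Apply Lemma \ref{elements}(ii) to this $a$.
\end{proof}

\section{Congruences over $\Q$}

\begin{lemma}
\label{isogeny}
Let $A$ and $A'$ be principally polarised abelian varieties of dimension $g$ over a field $F$ of characteristic $0$, and let $\ell\geqslant5$ be prime. Suppose that the images of $G_F$ on $A[\ell]$ and on $A'[\ell]$ both contain $\Sp_{2g}(\F_\ell)$.
\begin{enumerate}
\item We have $\End_{\overline F}A=\End_{\overline F}A'=\Z$.
\item If some $\sigma\in G_F$ acts trivially on $A[\ell]$ and does not act as $\pm1$ on $A'[\ell]$, then $A$ and $A'$ are not isogenous over $\overline F$.
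\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\ell\geqslant5$, a closed subgroup of $\Sp_{2g}(\Z_\ell)$ that surjects onto $\Sp_{2g}(\F_\ell)$ is the whole group \cite[Lemme 1]{Ser86}. As $\Sp_{2g}(\F_\ell)$ is perfect, this applies to the closure of the commutator subgroup of the $\ell$-adic image of $G_F$. So every open subgroup of $G_F$ acts absolutely irreducibly on the rational Tate module, and the claim follows.

(ii) Suppose that they are isogenous. By (i), $\Hom_{\overline F}(A,A')=\Z\psi$ for some isogeny $\psi$, and each element of $G_F$ sends $\psi$ to $\pm\psi$. The kernel of $\psi$ on $A[\ell]$ is then $G_F$-stable. It is a proper subgroup, as $\psi$ is not divisible by $\ell$, so it is zero. Thus $\psi\colon A[\ell]\to A'[\ell]$ is bijective and commutes with $\sigma$ up to sign, a contradiction.
\end{proof}

\begin{theorem}
\label{mainQ}
Let $n\geqslant1$ and $r\geqslant2$, and let $n'$ be the odd part of $n$. For some $g\geqslant 1$ there are infinitely many $r$-tuples $(A_1,\ldots,A_r)$ of $n$-congruent, $g$-dimensional, principally polarised abelian varieties over $\Q$ with the following properties.
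\begin{enumerate}
\item No two of the varieties, in the same tuple or in different ones, are isogenous over $\overline\Q$, and $\End_{\overline\Q}A_i=\Z$.
\item The image of $G_\Q$ on $A_i[n']$ is $\GSp_{2g}(\Z/n'\Z)$, and $A_i[2]$ is absolutely irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Gamma$ and $L_1,\ldots,L_r$ from Corollary \ref{lattices}, and let $\cA_i=\cA_{L_i}$ be the corresponding abelian schemes over the base $U$ of Construction \ref{family}. They have the same relative dimension $g$. It is positive, because a curve with a connected non-abelian \'etale Galois cover has genus at least $2$. By Proposition \ref{reduction}, their fibres at any point of $U(\Q)$ are $n$-congruent.

Fix a prime $\ell\geqslant5$ not dividing $n$, and put $e=2n\ell$. Suppose that finitely many tuples, possibly none, have been constructed, and that the mod $\ell$ image of each member contains $\Sp_{2g}(\F_\ell)$. Let $F$ be the number field generated by the $\ell$-torsion of all these members.

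Since $U$ is open in a projective space over $\Q$, Hilbert's irreducibility theorem \cite[Chapter 3]{Ser92} gives a point of $U(\Q)$ whose fibres $A_1,\ldots,A_r$ have the following property: the image of $G_F$ on $\bigoplus_iA_i[e]$ is the full monodromy group of $\bigoplus_i\cA_i[e]$ over $U_F$. In particular, it contains the image of $\Pi$.

By Theorem \ref{monodromy}(i),(ii), $A_i[2]$ is absolutely irreducible and the image of $G_F$ on $A_i[n'\ell]$ contains $\Sp_{2g}(\Z/n'\ell\Z)$. The similitude character of $G_\Q$ is the cyclotomic character, which is surjective. This proves (ii).

Lemma \ref{isogeny}(i) gives $\End_{\overline\Q}A_i=\Z$. For $i\neq j$, Corollary \ref{lattices}(ii) and Theorem \ref{monodromy}(iii) provide an element of $G_F$ that is trivial on $A_i[\ell]$ and a non-trivial unipotent map on $A_j[\ell]$. So $A_i$ and $A_j$ are not isogenous over $\overline\Q$, by Lemma \ref{isogeny}(ii). The same lemma separates each $A_i$ from the members of the earlier tuples, since $G_F$ fixes their $\ell$-torsion. Repeating the construction gives infinitely many tuples.
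\end{proof}

\section{The geometric Frey--Mazur problem}

\begin{theorem}
\label{mainT}
Let $n\geqslant1$ and $r\geqslant2$. There are $n$-congruent principally polarised abelian varieties $A_1,\ldots,A_r$ over $\Q(T)$, of the same dimension $g$, such that over $F=\C(T)$
\begin{enumerate}
\item the image of $G_F$ on $A_i[e]$ is $\Sp_{2g}(\Z/e\Z)$ for every odd $e$;
\item the $A_i$ are non-isotrivial and pairwise non-isogenous over $\overline F$, and $\End_{\overline F}A_i=\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restrict the abelian schemes $\cA_i$ from the proof of Theorem \ref{mainQ} to a general line in $P$ defined over $\Q$, and let $A_i$ be the generic fibres. They are $n$-congruent by Proposition \ref{reduction}. By Zariski's theorem, the fundamental group of the part of the line that lies in $U(\C)$ surjects onto $\Pi$. So $G_F$ and $\Pi$ have the same image on $\bigoplus_iA_i[e]$ for every $e$, and (i) follows from Theorem \ref{monodromy}(ii). In particular, the $3$-adic image of $G_F$ is infinite, so $A_i$ is not isotrivial. The rest of (ii) follows from Theorem \ref{monodromy}(iii) and Lemma \ref{isogeny}, applied with a prime $\ell\geqslant 5$ not dividing $n$.
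\end{proof}

\end{document}
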